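\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{{\bf Theorem}}
\newtheorem*{theorem*}{{\bf Theorem}}
\newtheorem*{corollary*}{{\bf Corollary}}
\newtheorem{proposition}[subsubsection]{{\bf Proposition}}
\newtheorem{lemma}[subsubsection]{{\bf Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{{\it Remark}}
\numberwithin{equation}{section}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{\mathbf{Gr}}

\begin{document}
\baselineskip=15pt
\title[Irrationality via direct factors]{Irrationality of generic quotient varieties \\ via direct factors}
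\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Jezernik and S\'anchez proved that log-generic $p$-groups have large Bogomolov
multipliers, so that their quotient varieties are not stably rational. We give
a short proof that starts from the definition of the multiplier and works for
every prime. It shows that any prescribed $p$-group is a direct factor of
log-generic $p$-groups, and it builds a suitable factor from $3 \times 3$
matrices. Neither Sims' enumeration theorem nor Bogomolov's formula for groups
of class $2$ is needed. Independently of this, we shorten the proof of the
companion theorem on trivial multipliers for large primes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Noether's problem}

Let a finite group $G$ act faithfully and linearly on a complex vector space
$V$. The stable form of {\em Noether's problem} asks whether the product of
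$V/G$ with some projective space is rational. Saltman \cite{Sal84} gave the
first negative answers, using the unramified Brauer group of $\CC(V)^G$ as an
obstruction. Bogomolov \cite{Bog87} then identified this obstruction with
\[
\B_0(G) = \bigcap_{A \leq G \text{ abelian}} \ker \left(
\HH^2(G, \QQ/\ZZ) \xrightarrow{\res} \HH^2(A, \QQ/\ZZ) \right),
\]
now called the {\em Bogomolov multiplier}. We take this formula as its
definition.

\subsection{Log-generic groups}

Fix a prime $p$ and let $\#_{all}(n)$ be the number of groups of order $p^n$.
Groups are always counted up to isomorphism. A property holds for
{\em log-generic} $p$-groups if the logarithm of the number of groups of order
$p^n$ having it is asymptotic to the logarithm of $\#_{all}(n)$. For $p > 2$,
the following is the main result of Jezernik and S\'anchez \cite{JezSan18}.

\begin{theorem*}[$n \to \infty$]
Let $p$ be any prime and $M$ a positive integer. The number
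$\#_{\B_0 \geq M}(n)$ of groups $G$ of order $p^n$ with $|\B_0(G)| \geq M$
satisfies
\[
\lim_{n \to \infty} \frac{\log_p \#_{\B_0 \geq M}(n)}{\log_p \#_{all}(n)} = 1.
\]
\end{theorem*}

Its geometric consequence comes from taking $M = 2$.

\begin{corollary*}
For log-generic $p$-groups $G$, no faithful complex representation $V$ has a
stably rational quotient $V/G$.
\end{corollary*}

\subsection{The original argument}

The only earlier proof known to us is that of \cite{JezSan18}, which evaluates
the numerator and the denominator separately. For the numerator, groups of
class $2$ and exponent $p$ are parametrized by subspaces of an exterior square,
and their multipliers are read off from a formula of Bogomolov. Relations taken
from certain groups of order $p^7$ are planted in these subspaces, and a count
in a Grassmannian yields $p^{\frac{2}{27}n^3 + O(n^2)}$ groups with large
multipliers.

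The denominator is the deep part. One has to know that the constant
$\frac{2}{27}$, found by Higman \cite{Hig60}, is not exceeded when groups of
arbitrary class are allowed. This is the theorem of Sims \cite{Sim65}, whose
proof requires a fine analysis of presentations along the lower central series
(see \cite[Chapter 5]{BNV07}). His error term $O(n^{8/3})$ in the exponent has
only recently been brought down to $O(n^2)$, by Li and Qiao \cite{LiQia26} and
by Su and Xia \cite{SuXia26}.

\subsection{Contributions and reader's guide}

We compare the numerator with the denominator directly, and evaluate neither.
The comparison has nothing to do with cohomology
(Theorem~\ref{t:direct_factors}).

\begin{theorem*}[Direct factors]
Every finite $p$-group is a direct factor of log-generic $p$-groups.
\end{theorem*}

The reason is that $\log_p \#_{all}(n)$ is at least cubic in $n$, while its
increments are at most quadratic. Reserving a bounded part of the order for a
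fixed factor therefore costs nothing on the logarithmic scale.

\smallskip

In Section~\ref{section:prelude} we produce one $p$-group that forces a large
multiplier on every finite group having it as a direct factor. This comes down
to the fact that a non-zero scalar $3 \times 3$ matrix has rank greater than
$2$ (Subsection~\ref{ss:scalar}).

\smallskip

In Section~\ref{section:factors} we prove the two growth estimates
(Subsections~\ref{ss:cubic} and~\ref{ss:quadratic}) and deduce both theorems
(Subsections~\ref{ss:factor} and~\ref{ss:main}). The proof of Theorem
$(n \to \infty)$ is then complete. It quotes nothing beyond textbook facts on
finite $p$-groups and the extension of characters of abelian groups.

\smallskip

Section~\ref{section:primes} is an independent supplement. It gives a short
proof of the other theorem announced in the introduction of \cite{JezSan18},
where the prime tends to infinity (Theorem~\ref{t:large_primes}).

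\subsection{Sources of the ideas}

The idea of planting a bounded obstruction in a large family of groups is taken
from \cite{JezSan18}. Kang \cite{Kan14} proved that $\B_0$ respects direct
products and constructed $p$-groups with arbitrarily large multipliers; we
prove directly the little we need of both facts.
Lemma~\ref{l:central_quotient} is the standard mechanism behind such examples
(see \cite{Bog87,Mor12}), and detecting non-commutators by matrix rank is
classical (compare \cite{Cas79}). The two growth estimates are crude versions
of Higman's elementary arguments \cite{Hig60}. Our contribution is to notice
that these crude versions suffice, once the groups being counted are no longer
required to have class $2$.

\section{Prelude}
\label{section:prelude}

\noindent This section supplies the direct factor. We first turn
non-commutators into elements of a Bogomolov multiplier, and then find
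non-commutators in a group of Heisenberg type.

\subsection{Central quotients}

By a commutator we mean a single element $[g,h] = g^{-1}h^{-1}gh$.

\begin{lemma} \label{l:central_quotient}
Let $E$ be a finite group and let $Z \leq [E,E]$ be a central subgroup of $E$
containing no commutator other than $1$. Then $|\B_0(E/Z)| \geq |Z|$.
\end{lemma}
\begin{proof}
Choose a set-theoretic section $s \colon E/Z \to E$ with $s(1) = 1$, and define
the $Z$-valued cocycle $c$ by $s(g)s(h) = c(g,h)s(gh)$. Consider the
homomorphism
\[
\tau \colon \Hom(Z, \QQ/\ZZ) \to \HH^2(E/Z, \QQ/\ZZ), \qquad
\chi \mapsto [\chi \circ c].
\]
Let $A \leq E/Z$ have preimage $\tilde A \leq E$. Then $\tau(\chi)$ restricts
to zero on $A$ if and only if $\chi$ extends to a homomorphism
$\tilde A \to \QQ/\ZZ$. Indeed, an extension must have the form
$z\,s(g) \mapsto \chi(z) + u(g)$ for a function $u \colon A \to \QQ/\ZZ$, and
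this formula defines a homomorphism extending $\chi$ exactly when
$\chi(c(g,h)) = u(g) + u(h) - u(gh)$ for all $g,h \in A$.

If $A$ is abelian, then all commutators of $\tilde A$ lie in $Z$ and hence are
trivial. So $\tilde A$ is abelian, and every $\chi$ extends to it. Thus $\tau$
maps into $\B_0(E/Z)$. If $A = E/Z$, then only $\chi = 0$ extends, because
$Z \leq [E,E]$. Thus $\tau$ is injective. Its domain has order $|Z|$.
\end{proof}

\subsection{Groups from bilinear maps}

Let $\beta \colon U \times U \to W$ be a bilinear map of finite vector spaces.
Denote by $E_\beta$ the set $U \times U \times W$ with the product
\[
(x,y,w)(x',y',w') = (x + x', \, y + y', \, w + w' + \beta(x,y')).
\]
Bilinearity makes this a group. It contains $W = 0 \times 0 \times W$ as a
central subgroup, and its commutators are
\begin{equation} \label{e:commutator}
[(x,y,w),(x',y',w')] = \beta(x,y') - \beta(x',y) \in W.
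\end{equation}

\subsection{Scalar matrices} \label{ss:scalar}

We apply this construction to the product of a column and a row.

\begin{proposition} \label{p:factor}
For every prime power $q$ there is a group $H$ of order $q^{14}$ such that
$|\B_0(G \times H)| \geq q$ for all finite groups $G$.
\end{proposition}
\begin{proof}
Let $U = \FF_q^3$, let $W$ be the space of $3 \times 3$ matrices over $\FF_q$,
and let $\beta(x,y) = xy^{\mathsf T}$. The group $E = E_\beta$ has order
$q^{15}$. By \eqref{e:commutator}, every matrix of rank $1$ is a commutator,
whence $[E,E] = W$, and every commutator has rank at most $2$. The subgroup
$Z \leq W$ of scalar matrices therefore contains no non-trivial commutator.
Put $H = E/Z$ and apply Lemma~\ref{l:central_quotient} to the subgroup
$1 \times Z$ of $G \times E$.
\end{proof}

\section{Via direct factors}
\label{section:factors}

\noindent We now count. Each of the three estimates below has an error of
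$n^2$ in the exponent, and the first shows that such errors are negligible.

\subsection{Cubic growth} \label{ss:cubic}

The groups $E_\beta$ already provide enough isomorphism types.

\begin{lemma} \label{l:cubic}
For $n \geq 3$ we have $\log_p \#_{all}(n) \geq \lfloor n/3 \rfloor^3 - n^2$.
\end{lemma}
\begin{proof}
Put $m = \lfloor n/3 \rfloor$, $U = \FF_p^m$ and $W = \FF_p^{n-2m}$. There are
at least $p^{m^3}$ bilinear maps $\beta \colon U \times U \to W$, and each
$E_\beta$ has order $p^n$. The standard bases of the three factors of
$U \times U \times W$ form an $n$-tuple $(a_i; b_j; c_l)$ in $E_\beta$. By
\eqref{e:commutator}, the structure constants of $\beta$ are the unique
exponents $\beta_{ijl} \in \FF_p$ with
\[
\textstyle [a_i, b_j] = \prod_l c_l^{\beta_{ijl}}.
\]
So $\beta$ can be recovered from the image of this tuple under any isomorphism
$E_\beta \to G$. A given group $G$ therefore arises from at most
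$|G|^n = p^{n^2}$ maps $\beta$.
\end{proof}

\subsection{Quadratic increments} \label{ss:quadratic}

The next observation takes the place of Sims' theorem.

\begin{lemma} \label{l:quadratic}
For $n \geq 0$ we have $\log_p \#_{all}(n+1) \leq \log_p \#_{all}(n) + n^2$.
\end{lemma}
\begin{proof}
Every group $G$ of order $p^{n+1}$ has a central element $z$ of order $p$. It
suffices to show that a given group $Q$ of order $p^n$ occurs as
$G/\langle z \rangle$ for at most $p^{n^2}$ groups $G$.

Fix a power-commutator presentation
$Q = \langle x_1, \dots, x_n \mid r_1, \dots, r_t \rangle$. Recall that its
generators are chosen along a chief series, and its relators express $x_i^p$
and $[x_j,x_i]$, for $j > i$, as words in $x_{i+1}, \dots, x_n$. In particular,
$t = n + \binom{n}{2} \leq n^2$. When the generators are lifted to $G$, each
$r_l$ takes a value $z^{e_l}$ with $0 \leq e_l < p$. The group
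\[
\langle x_1, \dots, x_n, z \mid z^p = 1, \; z \text{ central}, \;
r_1 = z^{e_1}, \dots, r_t = z^{e_t} \rangle
\]
maps onto $G$ and has order at most $p|Q|$, so it is isomorphic to $G$. There
are only $p^t$ choices for $(e_1, \dots, e_t)$.
\end{proof}

\subsection{Prescribing a factor} \label{ss:factor}

Let $\#_H(n)$ be the number of groups of order $p^n$ with a direct factor
isomorphic to $H$.

\begin{theorem} \label{t:direct_factors}
Let $H$ be a group of order $p^k$. For $n \geq k$ we have
\[
\log_p \#_H(n) \geq \log_p \#_{all}(n) - (k+1)n^2.
\]
Consequently, $\log_p \#_H(n) / \log_p \#_{all}(n) = 1 - O(1/n)$ as
$n \to \infty$.
\end{theorem}
\begin{proof}
A group of order $p^n$ has at most $p^{n^2}$ subgroups, since each of them is
generated by $n$ elements. The map $G \mapsto G \times H$ on isomorphism types
of order $p^{n-k}$ is therefore at most $p^{n^2}$-to-one. Together with $k$
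applications of Lemma~\ref{l:quadratic}, this gives
\[
\log_p \#_H(n) \geq \log_p \#_{all}(n-k) - n^2
\geq \log_p \#_{all}(n) - (k+1)n^2.
\]
For the last claim, divide by $\log_p \#_{all}(n)$ and use Lemma~\ref{l:cubic}.
\end{proof}

\subsection{Large multipliers} \label{ss:main}

It remains to choose the factor.

\begin{proof}[Proof of Theorem $(n \to \infty)$]
Take a power $q > M$ of $p$ and let $H$ be as in Proposition~\ref{p:factor}.
Then
\[
\#_H(n) \leq \#_{\B_0 \geq M}(n) \leq \#_{all}(n).
\]
By Theorem~\ref{t:direct_factors}, the ratio
$\log_p \#_{\B_0 \geq M}(n) / \log_p \#_{all}(n)$ is $1 - O(1/n)$.
\end{proof}

\begin{remark}
Prescribe instead the factor $E$ from the proof of Proposition~\ref{p:factor}.
The identity matrix lies in the derived subgroup of $G \times E$ and is not a
commutator there. Hence the derived subgroups of log-generic $p$-groups contain
non-commutators, which is the closing result of \cite{JezSan18}.
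\end{remark}

\section{Large primes}
\label{section:primes}

\noindent Nothing above depends on this section. Here we reprove the theorem of
\cite{JezSan18} on trivial multipliers. The transversality condition and the
concluding count by degrees are those of Jezernik and S\'anchez. They verify
the condition by an explicit construction in characteristic $0$ and then
descend to finite fields through schemes over $\ZZ$. We replace both steps by a
random choice over $\FF_p$.

\subsection{Decomposable wedges}

Let $p > 2$, $d \geq 2$, $V = \FF_p^d$ and $W = V \wedge V$. Write $\Gr(r,W)$
for the set of $r$-dimensional subspaces of $W$. For such a subspace $L$, let
$G_L$ be the group on $V \times W/L$ with the product
$(v,w)(v',w') = (v + v', \, w + w' + \frac12 v \wedge v')$. We use three
published facts.

\begin{enumerate}
\item If $L$ is spanned by decomposable wedges $u \wedge v$, then
$\B_0(G_L) = 0$ (see \cite{Bog87}).

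\item The decomposable wedges form a smooth variety $X \subseteq \PP(W)$ of
dimension $2d-4$ and codimension $c = \binom{d-2}{2}$, whose degree is the
Catalan number $C_{d-2}$. By B\'ezout's inequality, the degrees of the
geometric irreducible components of any linear section of $X$ add up to at most
$C_{d-2}$ (see \cite[Chapters 8 and 14]{Ful98}).

\item A projective algebraic set over $\FF_p$ of pure dimension $k$ and degree
$\delta$ has at most $\delta \, |\PP^k(\FF_p)|$ rational points (see
\cite{LacRol15}).
\end{enumerate}

For $x \in X(\FF_p)$, let $T_x \leq W$ be the tangent space to the cone over
$X$ along $x$. It has codimension $c$.

\subsection{Random tuples}

We count the subspaces in (1) through their bases.

\begin{theorem}[$p \to \infty$] \label{t:large_primes}
For fixed $d$ and $r$ with $\binom{d-2}{2} < r \leq \binom{d}{2}$, we have
\[
\liminf_{p \to \infty}
\frac{|\{ L \in \Gr(r,W) \mid \B_0(G_L) = 0 \}|}{|\Gr(r,W)|}
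\geq C_{d-2}^{-r}.
\]
\end{theorem}
\begin{proof}
A non-zero alternating form on $V$ vanishes at a uniformly random pair $(u,v)$
with probability at most $2/p$. It vanishes at all dependent pairs, so the same
bound holds for a random independent pair. Thus a proper subspace of $W$
contains a proportion at most $2/p$ of $X(\FF_p)$.

Call $(x_1, \dots, x_r) \in X(\FF_p)^r$ {\em good} if its span $L$ has
dimension $r$ and $L + T_{x_i} = W$ for every $i$. Choosing the points one at a
time, we see that the first condition fails with probability at most $2r/p$.
For the second, fix $i$, choose $x_i$ first, and adjoin the other
$r - 1 \geq c$ points successively to $T_{x_i}$. As long as the resulting
subspace is proper, the next point fails to enlarge it with probability at most
$2/p$. Summing over $i$, we find that a proportion at least $1 - 2r^2/p$ of all
tuples is good.

Now fix $L$. At each entry of a good tuple spanning $L$, the varieties $X$ and
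$\PP(L)$ meet transversally. Such an entry therefore lies on a component of
$X \cap \PP(L)$ of dimension $k = r - 1 - c$. The union of the $k$-dimensional
components is defined over $\FF_p$, so by (2) and (3) it has at most
$C_{d-2} |\PP^k(\FF_p)|$ rational points. Hence the number of subspaces spanned
by good tuples is at least
\[
\left( 1 - \frac{2r^2}{p} \right)
\left( \frac{|X(\FF_p)|}{C_{d-2} \, |\PP^k(\FF_p)|} \right)^r
\sim C_{d-2}^{-r} \, p^{r(2d-4-k)}.
\]
Since $2d - 4 - k = \binom{d}{2} - r$, the last power of $p$ is asymptotic to
$|\Gr(r,W)|$. By (1), all these subspaces have $\B_0(G_L) = 0$.
\end{proof}

\end{document}
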